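\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:Main}}
\newtheorem*{thmclosed}{Theorem~\ref{thm:Closed}}
\newtheorem*{thmrigid}{Theorem~\ref{thm:Rigid}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Parabolic subgroups and closed subsets of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hruska--Walsh: if a one-ended relatively
hyperbolic group has a planar Bowditch boundary with no cut points, then its
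peripheral subgroups are virtually surface groups. We deduce it from an
elementary theorem about proper actions on closed, path connected subsets of
the plane. The proof uses no JSJ theory, no analysis of cut pairs, and no
classification of convergence groups on the circle, and it shows that
one-endedness can be weakened to connectedness of the boundary. We also shorten
the proof of the companion theorem that, for one-ended rigid pairs, the boundary
action extends to $S^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A parabolic subgroup of a Kleinian group fixes a point of $S^2$ and acts
properly on the complementary plane. If $(G,\PP)$ is a relatively hyperbolic
pair whose Bowditch boundary merely embeds in $S^2$, there may be no such action
on the plane, because the action on the boundary need not extend to the sphere
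\cite{KK00}. How much does planarity alone say about the peripheral subgroups?

When the boundary has cut points it says very little \cite[\S 4]{HW23}.
When $G$ is one ended and the boundary has no cut points, Hruska--Walsh
\cite[Thm.~8.1]{HW23} prove that every peripheral subgroup is virtually a
\emph{surface group}, a term that includes both closed surface groups and
finitely generated free groups. We give a simpler proof of their theorem, in
the following stronger form.

\begin{thmmain}
Let $(G,\PP)$ be relatively hyperbolic with connected, planar boundary $M$.
If the point fixed by $P\in\PP$ is not a cut point of $M$, then $P$ is virtually
a surface group.

In particular, if $G$ is one ended and $\partial(G,\PP)$ is planar with no cut
points, then all peripheral subgroups are virtually surface groups.
\end{thmmain}

The proof in \cite{HW23} passes to a rigid vertex group of the JSJ decomposition
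of $G$ and shows that its pinched boundary is planar and has no cut pairs. This
involves Haulmark's theorem on local cut points \cite{Hau19}, a tree of
inseparable cut pairs, and the theory of necklaces. The action of the vertex
group is then extended to $S^2$ using the convergence group theorem
\cite{Tuk88,Gab92,CJ94}. Earlier, Dahmani \cite{Dah05} had treated sphere and
Sierpi\'nski carpet boundaries, where the whole action extends.

Here we forget $G$ and keep only the action of $P$. Placing its fixed point at
infinity turns the rest of the boundary into a closed subset of the plane. This
set is path connected because connected Bowditch boundaries are locally
connected \cite{DH24}. That theorem, on which \cite{HW23} also rests, is the
only substantial fact about relative hyperbolicity that we need. It remains to
prove the following statement.

\begin{thmclosed}
A finitely generated group that acts properly by homeomorphisms on a nonempty,
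closed, path connected subset of $\R^2$ is virtually a surface group.
\end{thmclosed}

The action need not be faithful or extend to the plane. The word ``closed''
cannot be omitted, since $\Z^2*\Z$ has a planar Cayley graph.

To prove Theorem~\ref{thm:Closed} we replace the set by a graph in the plane, and
we choose the graph to have as few orbits as possible. This choice does the job
of the JSJ decomposition: unless the graph is a tree, no two vertices cut off a
finite part of it. As a result the group permutes the cycles that bound faces.
Filling in these cycles gives a complex that either is the whole plane or
collapses to a tree.

Several of the ideas come from graph theory. Equivariant contraction is due to
Babai \cite{Bab77}. The closest precedent for our first step is the argument by
which Georgakopoulos \cite{Geo20} obtains a planar Cayley graph from a faithful
action on a planar surface. In a surface, arcs can be put in general position,
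and Section~\ref{sec:Graph} supplies a substitute for this. The argument with
minimal sets in Lemma~\ref{lem:Three} is the method of atoms of Mader and
Watkins \cite{Mad70,Wat70,JW77}, and Lemma~\ref{lem:Facial} is a version of
Tutte's description of the faces of a $3$--connected planar graph \cite{Tut63}.
A related conclusion can be drawn from much deeper work in coarse geometry. By
Davies \cite{Dav25} and MacManus \cite{Mac23}, a finitely generated group
quasi-isometric to an intersection graph of planar arcs is virtually a free
product of surface groups. That conclusion allows $\Z^2*\Z$, and we do not use it.

Hruska--Walsh also prove the following extension theorem. It plays no part in
our proof of Theorem~\ref{thm:Main}, but we include a shorter proof so as to
recover both of their results.

\begin{thmrigid}
Let $(G,\PP)$ be a rigid relatively hyperbolic pair with $G$ one ended. If its
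boundary $M$ is embedded in $S^2$, then the action on $M$ is the restriction of
a convergence action of $G$ on $S^2$ with limit set $M$.
\end{thmrigid}

For this theorem we do use Haulmark's theorem and the convergence group theorem.
The saving is that a direct count of ends replaces the cut pair tree and the
necklaces of \cite[\S\S 5--7]{HW23}.

Section~\ref{sec:Preliminaries} contains definitions and standard facts.
In Section~\ref{sec:Graph} we pass from closed planar sets to graphs, and in
Section~\ref{sec:TreeOrPlane} from graphs to trees and planes.
Theorems \ref{thm:Closed} and~\ref{thm:Main} follow in
Section~\ref{sec:Peripheral}. Section~\ref{sec:Rigid}, which is independent of
Sections \ref{sec:Graph}--\ref{sec:Peripheral}, proves Theorem~\ref{thm:Rigid}.

\section{Preliminaries}
\label{sec:Preliminaries}

In this section we fix terminology and record the known results used in the
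proof of Theorem~\ref{thm:Main}. Actions are by homeomorphisms and may have a
kernel. An action is \emph{proper} if $\{\,g \mid gK\cap K\ne\emptyset\,\}$ is
finite for every compact set $K$. Graphs are simplicial, as are actions on them.
We identify $S^2$ with $\R^2\cup\{\infty\}$.

\begin{defn}[Relatively hyperbolic]
Let a countable group $G$ act on a compact metrizable space $M$. A sequence
$(g_n)$ of distinct elements is \emph{collapsing}, with \emph{repelling point}
$\zeta$ and \emph{attracting point} $\xi$, if $g_n\to\xi$ uniformly on compact
subsets of $M\setminus\{\zeta\}$. The action is a \emph{convergence action} if
every sequence of distinct elements has a collapsing subsequence, and then the
attracting points form the \emph{limit set}. A point $\zeta$ is \emph{conical}
if it is the repelling point of a collapsing sequence for which $g_n\zeta$
converges to a point other than $\xi$. A point $p$ is \emph{bounded parabolic},
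or simply \emph{parabolic}, if its stabilizer is infinite and acts properly and
cocompactly on $M\setminus\{p\}$.

The pair $(G,\PP)$ is \emph{relatively hyperbolic} if $G$ has a convergence
action on some $M$ in which every point is conical or parabolic and $\PP$ is the
family of stabilizers of parabolic points. The space $M=\partial(G,\PP)$ is the
\emph{Bowditch boundary}; it equals the limit set. As usual, we exclude the
degenerate cases in which $G$ is finite or $G\in\PP$, so $M$ has more than one
point.
\end{defn}

A \emph{Peano continuum} is a compact metrizable space that is connected and
locally connected. Its connected open subsets are path connected. Distinct points
of a path connected Hausdorff space are joined by an \emph{arc}, that is, an
embedded compact interval.

\begin{thm}[{\cite[\S 10]{Bow12}, \cite[Thm.~1.1]{DH24}}]
\label{thm:Boundary}
Let $(G,\PP)$ be relatively hyperbolic with boundary $M$. If $G$ has no splitting
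over a finite subgroup relative to $\PP$, for instance if $G$ is one ended, then
$M$ is connected. If $M$ is connected, then it is a Peano continuum, and it has
a cut point only if $G$ splits relative to $\PP$ over a subgroup of a member
of $\PP$.
\end{thm}

From plane topology we use the Jordan--Sch\"onflies theorem, invariance of
domain, and two further classical facts \cite[\S 61]{Kur68}. A \emph{theta
curve} is a union of three arcs that have the same endpoints and are otherwise
disjoint. First, a theta curve in $S^2$ has three complementary regions, whose
frontiers are the three unions of two of the arcs. A family of subsets of $S^2$
is \emph{null} if, for each $\epsilon>0$, all but finitely many have diameter
less than $\epsilon$. Second, by Moore's theorem, if each member of a null family
of disjoint nonseparating subcontinua of $S^2\setminus\{\infty\}$ is collapsed to
a point, then the quotient of $S^2$ is again a sphere.

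\begin{defn}
A graph is \emph{properly planar} if it is locally finite and homeomorphic to a
closed subset of $\R^2$.
\end{defn}

The next two lemmas are standard.

\begin{lem}[Contraction]
\label{lem:Contraction}
Let $\Lambda$ be a properly planar graph. Suppose the vertices $v$ of a graph
$\Gamma$ index disjoint finite connected subgraphs $T_v$ of $\Lambda$, and some
edge of $\Lambda$ joins $T_v$ to $T_w$ whenever $v$ and $w$ are adjacent. Then
$\Gamma$ is properly planar.
\end{lem}

\begin{proof}
Replace each $T_v$ by a spanning tree, keep one joining edge for each edge of
$\Gamma$, and discard the rest of $\Lambda$. The trees form a locally finite
family in $\R^2$, hence a null family in $S^2$. Collapsing each to a point gives
a sphere, in which the image of $\Lambda\cup\{\infty\}$ is compact and the image
of $\Lambda$ is a copy of $\Gamma$. Now remove the image of $\infty$.
\end{proof}

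\begin{lem}
\label{lem:Surface}
If a group $P$ acts properly, cocompactly, and simplicially on a tree or on a
triangulated plane, then $P$ is virtually a surface group.
\end{lem}

\begin{proof}
In the first case $P$ is the fundamental group of a finite graph of finite
groups, so it has a finitely generated free subgroup of finite index
\cite[\S II.2.6]{Ser80}.

In the second case let $F$ be the kernel of the action, a finite group. Then
$P/F$ is the fundamental group of a good compact $2$--orbifold without boundary,
and every such orbifold is finitely covered by a closed surface
\cite[Thm.~2.5]{Sco83}. The centralizer of $F$ has finite index in $P$. So a
finite-index subgroup of $P$ is a central extension of $\pi_1(\Sigma)$ by a
finite abelian group $Z$, where $\Sigma$ is a closed orientable surface of
positive genus. Passing to a cover of $\Sigma$ of degree $d$ multiplies the class
of the extension in $H^2(\Sigma;Z)\cong Z$ by $d$. Over a cover of degree $|Z|$
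the extension therefore splits, and the fundamental group of this cover embeds
in $P$ with finite index.
\end{proof}

\section{From planar sets to planar graphs}
\label{sec:Graph}

The goal of this section is the following proposition.

\begin{prop}
\label{prop:Graph}
Suppose an infinite, finitely generated group $P$ acts properly on a nonempty,
closed, path connected set $X\subseteq\R^2$. Then $P$ acts properly and
cocompactly on a connected, properly planar graph.
\end{prop}

The set $X$ need not contain a connected invariant graph, since an arc may meet
one of its translates in, say, a Cantor set. Instead we cut an invariant subset
of $X$ into bounded pieces and use the pieces as vertices. The resulting graph
is drawn in $X$, but the drawing does not have to be equivariant.

\begin{proof}
By properness, each point of $X$ has a bounded, relatively open neighborhood
whose translates are pairwise equal or disjoint. Fix a finite generating set of
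$P$ and a point $x\in X$. Join $x$ to $sx$ by an arc in $X$ for each generator
$s$ that moves $x$. Subdivide these arcs into arcs $\alpha_1,\dots,\alpha_n$, each
lying in one of the neighborhoods above. Then every connected subset of
$P\alpha_i$ is bounded. Put
\[
   Y_0=\emptyset, \qquad Y_i=P\alpha_1\cup\dots\cup P\alpha_i .
\]
Since $X$ is closed and the action is proper, the translates of any bounded
subset of $X$ form a locally finite family in $\R^2$. In particular each $Y_i$ is
closed. The set $Y_n$ is connected by the choice of the arcs.

A \emph{piece} of \emph{level} $i$ is a path component of $Y_i\setminus Y_{i-1}$.
The pieces partition $Y_n$ and are permuted by $P$. Each is bounded, so each has
finite stabilizer. Say that a piece $A$ \emph{runs into} a piece $B$ of lower
level if some arc has one endpoint in $B$ and all its other points in $A$. Let
$\Delta$ be the graph whose vertices are the pieces, with two pieces adjacent
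when one runs into the other. Then $P$ acts on $\Delta$.

\smallskip
\emph{Step 1: The graph $\Delta$ is connected.}
For $y\in Y_n$, let $c(y)$ be the component of $\Delta$ in which the piece
containing $y$ lies. We show by induction that $c$ is locally constant on $Y_i$;
the case $i=n$ proves the claim. The set $Y_{i-1}$ and the translates of
$\alpha_i$ form a locally finite closed cover of $Y_i$. So it suffices to show
that $c$ is locally constant on each translate $\alpha$ of $\alpha_i$.

Let $E=\alpha\cap Y_{i-1}$, a closed subset of $\alpha$. Each component $I$ of
$\alpha\setminus E$ lies in a single piece, which runs into the piece containing
any point of $\bar I\setminus I$. Thus $c$ is constant on $\bar I$. This deals
with points outside $E$. A point of $E$ has, by induction, a connected
neighborhood $J$ in $\alpha$ such that $c$ is constant on $J\cap E$. Every
component $I$ that meets $J$ has an endpoint in $J\cap E$, so $c$ is constant
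on $J$.

\smallskip
Now choose a finite connected subgraph of $\Delta$ containing some vertex and
its images under the generators, and let $\Gamma$ be the union of the translates
of this subgraph. Then $\Gamma$ is connected and has finitely many orbits of
edges. As vertex stabilizers are finite, $\Gamma$ is locally finite and the
action is proper. The vertices of $\Gamma$ are translates of finitely many
pieces, so they form a locally finite family of subsets of $\R^2$.

\smallskip
\emph{Step 2: The graph $\Gamma$ is properly planar.}
For each edge $e$ of $\Gamma$, along which $A$ runs into $B$, choose an arc
$\gamma_e$ with one endpoint $z_e$ in $B$ and all other points in $A$. For fixed
$A$ there are finitely many such edges, and their points $z_e$ lie in different
pieces. After shortening each $\gamma_e$ toward $z_e$, we may therefore assume
that the arcs leaving $A$ are pairwise disjoint.

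For a vertex $A$ of $\Gamma$, the set $Z_A=A\cap\bigcup_e\gamma_e$ is now a
finite disjoint union of half-open arcs and points, each closed in $A$. If $Z_A$
is disconnected then, since $A$ is path connected, some arc in $A$ joins two
components of $Z_A$ and meets $Z_A$ only in its endpoints. Add this arc to $Z_A$,
and repeat until $Z_A$ is connected.

The union $\Lambda$ of the sets $Z_A$ is the union of a locally finite family of
arcs in $\R^2$, any two of which meet in a finite set. So $\Lambda$ can be
subdivided to form a properly planar graph in which these arcs are subgraphs.
Let $\epsilon_e$ be the edge of $\Lambda$ in $\gamma_e$ that ends at $z_e$.
Removing the interiors of all the $\epsilon_e$ leaves one finite connected
subgraph $T_A$ in each vertex $A$ of $\Gamma$. If $e$ joins $A$ to $B$, then
$\epsilon_e$ joins $T_A$ to $T_B$. By Lemma~\ref{lem:Contraction}, the graph
$\Gamma$ is properly planar.
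\end{proof}

\section{From planar graphs to trees and planes}
\label{sec:TreeOrPlane}

In this section we prove the following proposition.

\begin{prop}
\label{prop:TreeOrPlane}
Suppose an infinite group $P$ acts properly and cocompactly on a connected,
properly planar graph $\Gamma$. Then $P$ acts properly, cocompactly, and
simplicially on a tree or on a triangulated plane.
\end{prop}

The proof uses two lemmas. For a set $A$ of vertices, let $N(A)$ be the set of
vertices outside $A$ that are adjacent to a vertex of $A$.

\begin{lem}
\label{lem:Three}
The graph $\Gamma$ in Proposition~\ref{prop:TreeOrPlane} can be chosen so that
either it is a tree or
\begin{equation}
\tag{$*$}\label{eq:Three}
   |N(A)|\ge 3 \quad\text{for every finite nonempty set $A$ of vertices.}
\end{equation}
\end{lem}

\begin{proof}
Choose $\Gamma$ with the fewest orbits of vertices and, subject to that, the
fewest orbits of edges. Suppose it is not a tree. Since $\Gamma$ is infinite and
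connected, the set $S$ of vertices of valence at least three is then nonempty.
Every vertex is within a bounded distance of $S$. So the vertices outside $S$ span
a disjoint union of finite paths, each with one or two neighbors in $S$. Form a
connected graph on $S$ by joining two distinct vertices whenever some path
between them has no interior vertex in $S$. This graph is properly planar: assign
each of the finite paths to one of its neighbors and apply
Lemma~\ref{lem:Contraction}. The action of $P$ on it is proper and cocompact. By
minimality, $S$ contains every vertex of $\Gamma$.

Let $k$ be the least value of $|N(A)|$ over finite nonempty sets, and let $A$ be
a smallest set attaining it. Then $A$ spans a connected subgraph, since the
vertex set $A'$ of any component has $N(A')\subseteq N(A)$. For finite sets $B$,
write $B^+=B\cup N(B)$, so that $|N(B)|=|B^+|-|B|$. From
$(A\cup B)^+=A^+\cup B^+$ and $(A\cap B)^+\subseteq A^+\cap B^+$ we get
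\[
   |N(A\cup B)|+|N(A\cap B)|\le |N(A)|+|N(B)|.
\]
If $B=gA$ meets $A$, this gives $|N(A\cap gA)|\le k$, and so $gA=A$ by the choice
of $A$. Thus distinct translates of $A$ are disjoint.

Contract each translate of $A$ to a vertex, discarding loops and merging parallel
edges. By Lemma~\ref{lem:Contraction} the result is a connected, properly planar
graph, on which $P$ acts properly and cocompactly. It has no more orbits of
vertices than $\Gamma$, and it has fewer orbits of edges if $|A|>1$. Hence $A$ is
a single vertex. This vertex lies in $S$, so $k\ge3$.
\end{proof}

Regard $\Gamma$ as a closed subset of $\R^2$. A \emph{cycle} is a subgraph
homeomorphic to a circle, and its \emph{inside} is its bounded complementary
region. A cycle is \emph{facial} if its inside is disjoint from $\Gamma$.

\begin{lem}
\label{lem:Facial}
Suppose $\Gamma$ satisfies \eqref{eq:Three}. A cycle $C$ is facial if and only if
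no component of $\Gamma\setminus C$ has compact closure. In particular, every
automorphism of $\Gamma$ permutes the facial cycles.
\end{lem}

\begin{proof}
If $C$ is not facial, then some component of $\Gamma\setminus C$ lies inside $C$
and so has compact closure. Conversely, let $C$ be facial, with inside $F$. A
component of $\Gamma\setminus C$ either contains a vertex or is a \emph{chord},
an open edge with both endpoints on $C$.

Consider a component containing a vertex $v$. By \eqref{eq:Three}, no set of at
most two other vertices meets all paths from $v$ to the set of vertices at a
given distance $r\ge1$ from $v$. By Menger's theorem \cite[\S 3.3]{Die17}, there
are three such paths that are disjoint except at $v$. Letting $r\to\infty$ and
using local finiteness, we obtain three rays from $v$ that are disjoint except at
$v$. Together with $\infty$ they form a theta curve, and $F$ lies in one of its
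complementary regions. Therefore $C\subset\bar F$ misses one of the rays, and the
component containing $v$ does not have compact closure.

Finally, suppose $e$ is a chord with endpoints $x$ and $y$. The theta curve
$C\cup e$ has two regions in $S^2$ other than $F$. Let $R$ be one that does not
contain $\infty$. Its frontier is $e\cup\beta$, where $\beta$ is an arc of $C$
from $x$ to $y$. The set $A$ of vertices in $\bar R\setminus\{x,y\}$ is finite.
It is nonempty because $\Gamma$ is simplicial, so that $\beta$ has an interior
vertex. An edge at a vertex of $A$ cannot enter $F$, and it cannot enter the
third region, whose closure misses $A$. So it lies in $\bar R$. Thus
$N(A)\subseteq\{x,y\}$, contrary to \eqref{eq:Three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:TreeOrPlane}]
By Lemma~\ref{lem:Three} we may assume \eqref{eq:Three}. Let $K\subseteq\R^2$ be
the union of $\Gamma$ and the discs bounded by facial cycles. These discs have
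disjoint interiors. By invariance of domain, two discs with a common edge cover a
neighborhood of the interior of that edge, so no edge lies in three. It follows
that the discs form a locally finite family in $\R^2$. Hence $K$ is closed in
$\R^2$ and is a copy of the simplicial complex obtained from $\Gamma$ by coning
off each facial cycle. By Lemma~\ref{lem:Facial}, the action of $P$ extends to a
proper, cocompact, simplicial action on $K$.

We claim that $K$ is simply connected. It suffices to contract each cycle $C$ of
$\Gamma$, and we induct on the number of edges inside $C$. If there are none,
then $C$ is facial. Otherwise some component of $\Gamma\setminus C$ lies inside
$C$. It is a chord, or else by \eqref{eq:Three} it is attached to at least three
vertices of $C$. In both cases a path inside $C$ joins two distinct vertices of
$C$. This path splits $C$ into two cycles, each with fewer edges inside, and the
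claim follows.

Subdivide $K$ barycentrically, so that the three edges of any triangle lie in
different orbits. Among the nonempty, invariant, simply connected subcomplexes,
choose $L$ with the fewest orbits of triangles. Suppose an edge $e$ lies in
exactly one triangle $t$ of $L$. Pushing each triangle $gt$ from $ge$ onto its
other two edges is a deformation retraction of $L$ onto an invariant subcomplex
with fewer orbits of triangles, a contradiction.

So each edge of a triangle of $L$ lies in two triangles of $L$. Let $D$ be the
union of these triangles, and let $K^{(0)}$ be the vertex set, a closed discrete
subset of the plane. Then $D\setminus K^{(0)}$ is both open and closed in the
connected set $\R^2\setminus K^{(0)}$. Either $D$ is empty and $L$ is a tree, or
$L=\R^2$.
\end{proof}

\section{Peripheral subgroups}
\label{sec:Peripheral}

We now combine the results of the previous sections.

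\begin{thm}
\label{thm:Closed}
A finitely generated group that acts properly by homeomorphisms on a nonempty,
closed, path connected subset of $\R^2$ is virtually a surface group.
\end{thm}

\begin{proof}
A finite group is virtually trivial. For an infinite group, apply
Proposition~\ref{prop:Graph}, Proposition~\ref{prop:TreeOrPlane}, and
Lemma~\ref{lem:Surface} in turn.
\end{proof}

\begin{thm}
\label{thm:Main}
Let $(G,\PP)$ be relatively hyperbolic with connected, planar boundary $M$.
If the point fixed by $P\in\PP$ is not a cut point of $M$, then $P$ is virtually
a surface group.

In particular, if $G$ is one ended and $\partial(G,\PP)$ is planar with no cut
points, then all peripheral subgroups are virtually surface groups.
\end{thm}

\begin{proof}
Embed $M$ in $S^2$ so that the point fixed by $P$ is $\infty$. Then
$X=M\setminus\{\infty\}$ is a nonempty closed subset of $\R^2$ on which $P$ acts
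properly and cocompactly. By hypothesis $X$ is connected. It is open in $M$, which
is a Peano continuum by Theorem~\ref{thm:Boundary}, so it is path connected.
Choose a bounded, relatively open set $O\subset X$ whose translates cover $X$.
Since $X$ is connected, the finite set $\{\,g\in P \mid gO\cap O\ne\emptyset\,\}$
generates $P$. Now Theorem~\ref{thm:Closed} applies. The second assertion follows
because a one-ended group has connected boundary.
\end{proof}

In \cite[Thm.~8.1]{HW23} the hypothesis on cut points is phrased as the absence
of splittings over parabolic subgroups relative to $\PP$. By
Theorem~\ref{thm:Boundary}, that version follows as well.

\section{One-ended rigid groups act on the sphere}
\label{sec:Rigid}

A relatively hyperbolic pair $(G,\PP)$ is \emph{rigid} if $G$ has no splitting
relative to $\PP$ over a finite, parabolic, or two-ended subgroup. This section
proves the extension theorem of \cite{HW23}.

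\begin{thm}
\label{thm:Rigid}
Let $(G,\PP)$ be a rigid relatively hyperbolic pair with $G$ one ended. If its
boundary $M$ is embedded in $S^2$, then the action on $M$ is the restriction of
a convergence action of $G$ on $S^2$ with limit set $M$.
\end{thm}

We need four more results from the literature. A \emph{local cut point} is a cut
point of a connected open subset.
\begin{enumerate}
\item\label{item:Haulmark}
If $(G,\PP)$ is rigid, then $G$ is finitely generated \cite{Osi06,DH24}, and
either $M$ is a circle or every local cut point of $M$ is parabolic \cite{Hau19}.
(The tameness hypothesis of \cite{Hau19} is only needed for local connectedness;
see \cite[\S 1]{DH24}.)
\item\label{item:Tukia}
A parabolic point is not conical \cite{Tuk98}.
\item\label{item:Regions}
If $M\subseteq S^2$ is a Peano continuum with more than one point and no cut
points, then the components of $S^2\setminus M$ form a null family of open discs
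bounded by Jordan curves \cite[\S 61.II]{Kur68}.
\item\label{item:Circle}
Every convergence action on a circle is topologically conjugate to the boundary
action of an isometric action on $\Hyp^2$ \cite{Tuk88,Gab92,CJ94}.
\end{enumerate}

The next proposition replaces the study of cut pairs in \cite{HW23}. The device
of assigning a triple of points to the side containing the majority of them, and
the finiteness argument that goes with it, appear in work of Cashen--Macura
\cite{CM11} and Haulmark--Manning \cite[\S 3]{HM26}. See Srivastava \cite{Sri25}
for more on splittings along parabolic cut pairs.

\begin{prop}
\label{prop:Ends}
Let $(G,\PP)$ be relatively hyperbolic, with $G$ finitely generated and one
ended. If the boundary $M$ has no cut points, then no finite set of parabolic
points separates $M$.
\end{prop}

\begin{proof}
Suppose $S$ is such a set and $M\setminus S=U\sqcup V$, with $U$ and $V$ open and
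nonempty. Fix a set $T$ of three points of $M$, and let
\[
   A=\bigl\{\,g\in G \bigm| |T\cap gU|\ge2\,\bigr\}.
\]
If $(h_n)$ is a collapsing sequence with attracting point in $U$, then
$h_n^{-1}\in A$ for large $n$. If the attracting point is in $V$, then
$h_n^{-1}\notin A$ for large $n$. So $A$ and $G\setminus A$ are both infinite.
Since $G$ is one ended, there are a generator $s$ and distinct elements $g_n$
such that exactly one of $g_n$ and $sg_n$ lies in $A$. We may assume that $(g_n)$
is collapsing, with attracting point $\xi$. By (\ref{item:Tukia}) we have
$g_np\to\xi$ for each $p\in S$, even if $p$ is the repelling point.

The set $M\setminus\{\xi\}$ is path connected by Theorem~\ref{thm:Boundary}, so
it has a compact connected subset $L$ containing
$(T\cup s^{-1}T)\setminus\{\xi\}$. For large $n$ the set $L$ misses $g_nS$, and
hence lies in $g_nU$ or in $g_nV$. But $L$ contains at least two points of each
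of $T$ and $s^{-1}T$. So in the first case $g_n$ and $sg_n$ both lie in $A$, and
in the second case neither does. This is a contradiction.
\end{proof}

The remaining step is not new. We follow \cite[\S 8]{HW23}, which builds on
\cite{KK00}; see also Richter--Thomassen \cite{RT02}.

\begin{prop}
\label{prop:Extend}
Let $M\subseteq S^2$ be a circle, or a Peano continuum with more than one point
that is not separated by any set of at most two points. Then any convergence
action of a group $G$ on $M$ extends to a convergence action on $S^2$ with the
same limit set.
\end{prop}

\begin{proof}
Call the components of $S^2\setminus M$ \emph{regions}; they are described by
(\ref{item:Regions}). We first make $G$ permute the regions, compatibly with its
action on their frontiers. If $M$ is a circle, let $G$ fix both regions.

Otherwise, the frontiers of distinct regions $U$ and $V$ share at most one point.
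Indeed, arcs through $U$ and $V$ joining two common points $x,y$ would form a
Jordan curve that meets $M$ in $\{x,y\}$ and separates the two arcs of
$\partial U\setminus\{x,y\}$. Hence a locally constant function on
$M\setminus\partial U$ is constant on each $\partial V\setminus\partial U$.
Extend it over $V$ by this constant. Since the regions form a null family, the
result is locally constant on the connected set $S^2\setminus\bar U$. So
$M\setminus\partial U$ is connected. Conversely, a Jordan curve in $M$ that does
not separate $M$ bounds a region. Thus $G$ permutes the frontiers of the regions,
and hence the regions.

Apply (\ref{item:Circle}) to the stabilizer of one region in each orbit, and
translate. This identifies each $\partial V$ with $\partial\Hyp^2$ in such a way
that every map $g\colon\partial V\to\partial(gV)$ is induced by a unique isometry
of $\Hyp^2$. Extend each identification to a homeomorphism
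$\bar V\to\Hyp^2\cup\partial\Hyp^2$, and let $g$ act on $V$ by that isometry.
This defines an action on $S^2$, which is continuous because the regions form a
null family.

It remains to show that a sequence $(g_n)$ that is collapsing on $M$, with
repelling point $\zeta$ and attracting point $\xi$, is collapsing on $S^2$ with
the same points. If not, then after passing to a subsequence there are points
$x_n\to x\ne\zeta$ such that $g_nx_n$ stays away from $\xi$. We may assume that
$x_n$ lies in a region $V_n$, and that each of the sequences $(V_n)$ and
$(g_nV_n)$ is constant or injective. In each of the following cases we get the
contradiction $g_nx_n\to\xi$.

If $(V_n)$ is injective, then $\partial V_n\to x$, so $g_n\partial V_n\to\xi$.
Then $(g_nV_n)$ is also injective, and $g_n\bar{V_n}\to\xi$. If $V_n=V$ is
constant and $(g_nV)$ is injective, then the sets $g_n\bar V$ have diameters
tending to zero and contain points $g_ny\to\xi$, where
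$y\in\partial V\setminus\{\zeta\}$. If both sequences are constant, then the
$g_n$ are isometries between two fixed hyperbolic planes. The points $x_n$ lie in
the convex hull of a compact arc of $\partial V\setminus\{\zeta\}$. The images of
this arc converge to $\xi$, and so do the images of its hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigid}]
By Theorem~\ref{thm:Boundary}, the boundary $M$ is a Peano continuum with no cut
points. Suppose it is not a circle. If a pair of points separated $M$, then both
would be local cut points, hence parabolic by (\ref{item:Haulmark}), and this is
impossible by Proposition~\ref{prop:Ends}. So Proposition~\ref{prop:Extend}
applies in all cases.
\end{proof}

\end{document}
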